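\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\fk}{\Bbbk}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vdim}{\operatorname{\mathbf{dim}}}
\newcommand{\JFg}{\operatorname{GenJF}}
\newcommand{\RPP}{\operatorname{RPP}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NEnd}{\operatorname{NEnd}}
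\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}

\title[$d$-Complete Reverse Plane Partitions]{Reverse Plane Partitions of $d$-Complete Posets via Quiver Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garver, Patrias, and Thomas showed that the Jordan form of a generic nilpotent endomorphism matches certain representations of a Dynkin quiver with the reverse plane partitions of a minuscule poset. We extend this bijection, together with its canonical inverse, to every $d$-complete poset and every orientation of its tree of colors, and we prove that it extends to no other fully commutative heap. We also classify the extension-closed Jordan recoverable subcategories in all Dynkin types.
\end{abstract}

\maketitle

Let $\sP$ be a finite poset. We write $\RPP(\sP)$ for its set of \emph{reverse plane partitions}, that is, of order-reversing maps $\rho:\sP\to\mathbb N=\{0,1,2,\dots\}$, and $|\rho|$ for the sum of the values of $\rho$. Young diagrams, shifted diagrams, rooted trees, and minuscule posets all belong to Proctor's class of $d$-complete posets \cite{Pro99}, and for this class there is a product formula due to Peterson and Proctor.

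\begin{theorem}[\cite{Pro14}; see also \cite{KY,NO}]\label{thm:PP}
If $\sP$ is $d$-complete, then
\[\sum_{\rho\in\RPP(\sP)}z^{|\rho|}=\prod_{x\in\sP}\frac1{1-z^{\operatorname{hook}(x)}}.\]
\end{theorem}

For Young diagrams, Hillman and Grassl \cite{HG} and Pak \cite{Pak} gave two different bijective proofs. Garver, Patrias, and Thomas \cite{GPT1,GPT2} found that both come from a single construction. Let $m$ be a minuscule vertex of a Dynkin quiver $Q$, and let $\cC_{Q,m}$ consist of the representations whose indecomposable summands are all nonzero at $m$. Their main theorem says that the Jordan form of a generic nilpotent endomorphism gives a bijection from the isomorphism classes in $\cC_{Q,m}$ to the reverse plane partitions of the minuscule poset $\sP_{Q,m}$. The inverse sends a Jordan form to the generic representation compatible with it; one says that $\cC_{Q,m}$ is \emph{canonically Jordan recoverable}. They also treat order filters of minuscule posets, and they ask in which other subcategories the generic Jordan form determines the object \cite[Question~1.1]{GPT2}.

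Dequ\^ene classified the canonically Jordan recoverable subcategories in type $A$ \cite{Deq1} and deduced a bijection for every Young diagram and every orientation \cite{Deq2}. Dequ\^ene and Roy \cite{DR} related these type $A$ subcategories to tilting theory. For general $d$-complete posets, Nguyen, Vulakh, and Woodruff \cite{NVW} generalized Pak's map combinatorially, using toggles. In Dynkin type, Dranowski, Elek, Kamnitzer, and Morton-Ferguson \cite{DEKM} realized reverse plane partitions as Jordan forms in a different way, on quiver Grassmannians of modules over the preprojective algebra.

In this paper, we determine the exact range of the theorem of Garver, Patrias, and Thomas among heaps of fully commutative elements. Over an arbitrary quiver without loops, it holds if and only if the heap is $d$-complete; see Theorem~\ref{thm:main}. The quivers that occur can be wild, and each orientation gives a bijective proof of Theorem~\ref{thm:PP}. In place of the reflection functors used in \cite{GPT2,Deq1}, our proof uses a dimension count (Lemma~\ref{lem:count}) that reduces canonical recoverability to an inequality for the Tits form. Theorem~\ref{thm:PL} gives a piecewise-linear formula for the bijection.

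In Theorem~\ref{thm:ext}, the same count answers the question of \cite{GPT2} for extension-closed subcategories in every Dynkin type. For arbitrary subcategories in types $D$ and $E$ we obtain a finite test, but not a classification in closed form. The examples in Section~\ref{sec:examples} show that the type $A$ criterion is neither necessary nor sufficient there.

\section{Quiver representations}\label{sec:quivers}

Throughout, $\fk$ is an algebraically closed field and $Q$ is a finite quiver without loops, with vertex set $Q_0$. Representations are finite-dimensional. Subcategories are full and closed under isomorphisms, direct sums, and direct summands. We write $\#X$ for the number of indecomposable summands of $X$, counted with multiplicity. Vectors are compared coordinatewise.

Let $a_{ij}$ be the number of arrows joining $i$ and $j$ in either direction, and let $\alpha_i$ be the unit vector at $i$. The \emph{Tits form} and its symmetric bilinear form are given by
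\[q(\bd)=\sum_{i\in Q_0}d_i^2-\sum_{i\to j}d_id_j,\qquad(\bd,\alpha_k)=2d_k-\sum_ja_{kj}d_j,\]
so that $q(\bd+\bv)=q(\bd)+(\bd,\bv)+q(\bv)$. The Weyl group is generated by the reflections $s_k(\bd)=\bd-(\bd,\alpha_k)\alpha_k$. By Kac's theorem \cite{Kac}, the dimension vectors of the indecomposables are the positive roots, and a positive real root is the dimension vector of exactly one indecomposable.

The representations of dimension vector $\bd$ form a vector space $\rep(Q,\bd)$ on which $\GL(\bd)=\prod_i\GL(d_i)$ acts. The orbit $O_X$ of $X$ has normal space $\Ext^1(X,X)$, and $q(\bd)=\dim\End(X)-\dim\Ext^1(X,X)$. We call $X$ a \emph{brick} if $\End(X)=\fk$, and \emph{exceptional} if also $\Ext^1(X,X)=0$. An exceptional representation has a dense orbit, so its dimension vector determines it.

The Jordan form of a nilpotent endomorphism $N$ of $X$ is a tuple of partitions $\bl=(\lambda^i)_{i\in Q_0}$. The variety $\NEnd(X)$ of nilpotent endomorphisms is irreducible, and the Jordan form takes a constant value $\JFg(X)$ on a dense open subset. This value is at least as large as every other in dominance order at each vertex \cite[Section~2.2]{GPT2}.

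Given $\bl$, fix nilpotent operators of types $\lambda^i$. Let $\rep_\bl(Q)$ be the linear space of representations for which they form an endomorphism. We say that $X$ is \emph{generic for} $\bl$ if $O_X\cap\rep_\bl(Q)$ is dense in $\rep_\bl(Q)$. Following \cite{GPT2}, a subcategory $\cC$ is \emph{Jordan recoverable} if $\JFg$ is injective on its isomorphism classes. It is \emph{canonically Jordan recoverable} if every $X\in\cC$ is generic for $\JFg(X)$. The second property implies the first.

We will read $\bl$ by \emph{columns}. These are the vectors $\bd^1\ge\bd^2\ge\cdots$, where $d^\ell_i$ is the number of parts of $\lambda^i$ of size at least $\ell$. Thus $\bd^1=\vdim\ker N$ and $\sum_\ell\bd^\ell=\vdim X$. Put
\[q(\bl)=\sum_\ell q(\bd^\ell).\]
The next lemma compares two stratifications of the variety of pairs $(X,N)$. Over finite fields, the same two stratifications underlie Hua's formula \cite{Hua}.

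\begin{lemma}\label{lem:count}
Let $X$ be a representation of $Q$.
\begin{enumerate}
\item[(a)] If $\bl=\JFg(X)$, then $q(\bl)\le\#X$, with equality if and only if $X$ is generic for $\bl$.
\item[(b)] If $X$ is generic for $\bl$, then $\#X\le q(\bl)$, with equality if and only if $\bl=\JFg(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\GL(\vdim X)$. Let $Z$ be the variety of pairs $(Y,N)$, where $Y\in O_X$ and $N\in\NEnd(Y)$ has Jordan form $\bl$. It is nonempty in both cases. Let $c$ be the codimension in $\NEnd(X)$ of the locus with Jordan form $\bl$, and let $c'$ be the codimension of $O_X\cap\rep_\bl(Q)$ in $\rep_\bl(Q)$.

Modulo its radical, $\End(X)$ is a product of matrix algebras whose sizes add up to $\#X$. The nilpotent $n\times n$ matrices have codimension $n$, so $\dim\NEnd(X)=\dim\End(X)-\#X$. Projecting $Z$ to $O_X$ gives
\[\dim Z=\dim G-\#X-c.\]
Next, let $W_i$ be the nilpotent $\fk[t]$-module of type $\lambda^i$. We have
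\begin{equation}\label{eq:hom}
\dim\Hom_{\fk[t]}(W_i,W_j)=\sum_{b,b'}\min(\lambda^i_b,\lambda^j_{b'})=\sum_\ell d^\ell_id^\ell_j .
\end{equation}
So the conjugacy class of $N$ has dimension $\dim G-\sum_\ell\sum_i(d^\ell_i)^2$, and $\rep_\bl(Q)$ has dimension $\sum_\ell\sum_{i\to j}d^\ell_id^\ell_j$. Projecting $Z$ to the conjugacy class gives
\[\dim Z=\dim G-q(\bl)-c'.\]
Hence $\#X+c=q(\bl)+c'$. Finally, $c=0$ exactly when $\bl=\JFg(X)$, and $c'=0$ exactly when $X$ is generic for $\bl$.
\end{proof}

\section{Heaps and $d$-complete posets}\label{sec:heaps}

A \emph{heap} over $Q$ is a finite poset $\sP$ with a coloring $\pi:\sP\to Q_0$ such that elements with equal or adjacent colors are comparable, and the two elements of any cover relation have equal or adjacent colors. Deleting unused vertices, we always assume that $\pi$ is surjective. The orientation of $Q$ plays no role in this section.

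For $x\in\sP$, let $x^+$ be the next larger element of the same color. If there is none, we call $x$ a \emph{top element}. Put $n(x)=\sum_ya_{\pi(x)\pi(y)}$, where $y$ runs over all $y>x$ if $x$ is a top element, and over $x<y<x^+$ otherwise. We call $\sP$
\begin{itemize}
\item \emph{fully commutative} if $n(x)\ge2$ whenever $x^+$ exists;
\item \emph{$d$-complete} if $n(x)=2$ whenever $x^+$ exists, and $n(x)\le1$ for all top elements.
\end{itemize}
The former are the heaps of the fully commutative elements of the Weyl group \cite{Ste96}, and the latter are the heaps of the dominant minuscule elements \cite[Propositions~2.3 and~2.5]{Ste01}. The posets underlying $d$-complete heaps are exactly Proctor's $d$-complete posets, each of which has a canonical coloring by the vertices of a forest \cite{Pro99,Ste01}. Our proofs use only the conditions on $n(x)$.

For $\sI\subseteq\sP$, put $\vdim\sI=\sum_{x\in\sI}\alpha_{\pi(x)}$. We identify $\rho\in\RPP(\sP)$ with the tuple $\bl$ in which $\lambda^i$ lists the values of $\rho$ on the chain $\pi^{-1}(i)$. Its columns are the vectors $\vdim\{x:\rho(x)\ge\ell\}$. Order ideals satisfy $\sI\subseteq\sI'$ exactly when $\vdim\sI\le\vdim\sI'$. Therefore \emph{a tuple of partitions lies in $\RPP(\sP)$ if and only if each of its columns is the dimension vector of an order ideal.}

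Put $\omega_x=1+(\vdim\{y:y<x\},\alpha_{\pi(x)})$. If $x$ is maximal in an order ideal $\sI$, then the other elements of $\sI$ with color equal or adjacent to $\pi(x)$ lie below $x$. Hence
\begin{equation}\label{eq:step}
\omega_x=1+(\vdim(\sI\setminus x),\alpha_{\pi(x)})=q(\vdim\sI)-q(\vdim(\sI\setminus x)),
\end{equation}
and so, for every order ideal $\sI$ of any heap,
\begin{equation}\label{eq:ideal}
q(\vdim\sI)=\sum_{x\in\sI}\omega_x .
\end{equation}

Now suppose that $\sP$ is $d$-complete, and let $\bD=\vdim\sP$. Since $\omega_{x^+}-\omega_x=2-n(x)=0$, there is a linear form $\omega$ with $\omega(\alpha_{\pi(x)})=\omega_x$ for all $x$. Define a second linear form by $\Lambda(\bv)=(\bD,\bv)-\omega(\bv)$. If $x$ is the top element of color $k$, then $(\bD,\alpha_k)=(\omega_x-1)+2-n(x)$, so
\begin{equation}\label{eq:Lambda}
\Lambda(\alpha_k)=1-n(x)\ge0.
\end{equation}
The Tits form may be indefinite, but we can control it in a box.

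\begin{lemma}\label{lem:box}
Let $\sP$ be a $d$-complete heap and let $\bd\in\mathbb N^{Q_0}$.
\begin{enumerate}
\item[(a)] If $0\ne\bd\le\bD$, then $q(\bd)\ge1$.
\item[(b)] If $\bd\le2\bD$, then $q(\bd)\ge\omega(\bd)$, with equality if and only if $\bd$ is the dimension vector of an order ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(\bv)=q(\bv)-\Lambda(\bv)$. Since $q(\bD)=\omega(\bD)$, we have $g(\bv)=q(\bD-\bv)-\omega(\bD-\bv)$. By \eqref{eq:ideal}, $g$ vanishes on the dimension vectors of order filters.

We claim that if $\sF$ is an order filter and $0\le\bv\le\bff=\vdim\sF$, then $g(\bv)\ge0$, with equality only if $\bv$ is the dimension vector of an order filter contained in $\sF$. We use induction on $|\sF|$, the empty case being clear. Let $x$ be minimal in $\sF$, of color $k$. If $v_k<f_k$, apply the claim for $\sF\setminus x$. Suppose that $v_k=f_k$. The difference $g(\bv)-g(\bv-\alpha_k)=(\bv,\alpha_k)-1-\Lambda(\alpha_k)$ vanishes at $\bv=\bff$, so
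\[g(\bv)=g(\bv-\alpha_k)+(\bv-\bff,\alpha_k)=g(\bv-\alpha_k)+\sum_ja_{kj}(f_j-v_j).\]
Both terms are nonnegative, the first by induction. If both vanish, then $\bv-\alpha_k=\vdim\sF'$ for an order filter $\sF'\subseteq\sF\setminus x$ containing every element of $\sF\setminus x$ with color equal or adjacent to $k$. In particular $\sF'$ contains all covers of $x$, so $\sF'\cup x$ is an order filter. This proves the claim.

For (a), take $\sF=\sP$ and write $q(\bd)=g(\bd)+\Lambda(\bd)$, a sum of two nonnegative integers. If $g(\bd)=0$, then $\bd$ comes from a nonempty order filter. That filter contains a maximal element $x$ of $\sP$, for which $n(x)=0$, so $\Lambda(\bd)\ge1$ by \eqref{eq:Lambda}.

For (b), write $\bD-\bd=\bv^+-\bv^-$, where $0\le\bv^\pm\le\bD$ have disjoint supports. Then $(\bv^+,\bv^-)\le0$, and
\[q(\bd)-\omega(\bd)=g(\bv^+)+q(\bv^-)+\Lambda(\bv^-)-(\bv^+,\bv^-)\ge g(\bv^+)+q(\bv^-)\ge0.\]
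By (a) and the claim, equality forces $\bv^-=0$ and forces $\bv^+$ to come from an order filter. Then $\bd$ comes from the complementary order ideal. The converse is \eqref{eq:ideal}.
\end{proof}

Finally, list $\sP$ as $x_1,\dots,x_r$ along a linear extension, starting from the bottom, and let $k_p=\pi(x_p)$. The \emph{hook roots} of the $d$-complete heap $\sP$ are
\[\beta_p=s_{k_1}\cdots s_{k_{p-1}}(\alpha_{k_p}),\qquad1\le p\le r.\]
The sum of the coordinates of $\beta_p$ is the hook length of $x_p$ appearing in Theorem~\ref{thm:PP}; see \cite[Section~2]{NO}.

\section{Quiver representations and reverse plane partitions}\label{sec:main}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $Q$ be a quiver without loops, and let $\sP$ be a fully commutative heap over $Q$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a canonically Jordan recoverable subcategory $\cC$ such that $\JFg$ is a bijection from the isomorphism classes in $\cC$ to $\RPP(\sP)$.
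\item[(b)] The heap $\sP$ is $d$-complete.
\end{enumerate}
In this case $\cC$ is unique. It has $|\sP|$ indecomposables, they are exceptional, and their dimension vectors are the hook roots of $\sP$.
\end{theorem}

\begin{remark}
Let $\sP=\sP_{Q,m}$ be a minuscule poset, colored as in \cite{GPT2}. Both $\sP$ and its dual are $d$-complete heaps, and the unique minimal element has color $m$. Evaluating $\omega_x$ at the lowest element of each color gives $\omega(\bd)=d_m$. The proof below shows that $\omega=1$ on the indecomposables of $\cC$, and there are $|\sP|$ of them, so $\cC=\cC_{Q,m}$. This is the theorem of Garver, Patrias, and Thomas.
\end{remark}

\begin{remark}
Counting the objects of $\cC$ by dimension vector gives the multivariate form of Theorem~\ref{thm:PP}, which is not used in our proof:
\[\sum_{\rho\in\RPP(\sP)}\prod_{x\in\sP}z_{\pi(x)}^{\rho(x)}=\sum_{X\in\cC}\mathbf z^{\vdim X}=\prod_{p=1}^r\frac1{1-\mathbf z^{\beta_p}}.\]
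\end{remark}

We construct the bijection in Section~\ref{sec:bij}, identify the indecomposables in Section~\ref{sec:hooks}, and prove that (a) implies (b) in Section~\ref{sec:converse}. Section~\ref{sec:PL} makes the bijection explicit.

\subsection{The bijection}\label{sec:bij}
By Lemma~\ref{lem:box}, the following proposition applies to a $d$-complete heap, with $\cD$ the set of dimension vectors of order ideals. It therefore proves that (b) implies (a).

\begin{proposition}\label{prop:general}
Let $\bD\in\mathbb N^{Q_0}$ and let $\omega$ be a real linear form. Suppose that, for $\bd\in\mathbb N^{Q_0}$,
\begin{enumerate}
\item[(i)] $q(\bd)\ge1$ if $0\ne\bd\le\bD$;
\item[(ii)] $q(\bd)\ge\omega(\bd)$ if $\bd\le2\bD$, with equality only if $\bd\le\bD$.
\end{enumerate}
Let $\cC$ be the subcategory whose indecomposables are those $M$ with $\vdim M\le\bD$ and $\omega(\vdim M)=1$. Then these $M$ are exceptional, and $\cC$ is canonically Jordan recoverable. Moreover, $\JFg$ is a bijection from the isomorphism classes in $\cC$ to the tuples of partitions whose columns all lie in
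\[\cD=\{\bd:0\le\bd\le\bD,\ q(\bd)=\omega(\bd)\}.\]
\end{proposition}

\begin{proof}
\emph{Step 1: if $X\in\cC$, then $X$ is generic for $\bl=\JFg(X)$, and the columns of $\bl$ lie in $\cD$.}
We use induction on $\#X$, starting from $X=0$. Write $X=X'\oplus M$ with $M$ indecomposable. By induction, $X'$ has a nilpotent endomorphism $N'$ with $\vdim\ker N'\le\bD$. The kernel of $N'\oplus0$ has dimension vector at most $2\bD$, and a generic nilpotent endomorphism has no larger kernel. So all columns $\bd^\ell$ of $\bl$ are at most $2\bD$. By (ii) and Lemma~\ref{lem:count}(a),
\[\#X=\omega(\vdim X)=\sum_\ell\omega(\bd^\ell)\le\sum_\ell q(\bd^\ell)\le\#X.\]
Equality holds throughout, which gives both assertions.

\emph{Step 2: if $Y$ has a nilpotent endomorphism $N$ with $\vdim\ker N\le\bD$, then every indecomposable summand $M$ of $Y$ is exceptional, with $\vdim M\le\bD$ and $\omega(\vdim M)\le1$.}
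The pairs $(f,c)\in\End(Y)\times\fk$ with $\vdim\ker(f-c)\not\le\bD$ form a closed set. Its projection to $\End(Y)$ is finite, because $c$ is a root of the characteristic polynomial of $f$. So the set of $f$ whose eigenspaces all have dimension vector at most $\bD$ is open. It contains $N$, hence is dense. The endomorphisms with $\#Y$ distinct eigenvalues also form a dense open set, as one sees modulo the radical.

Choose $f$ in both sets. Its generalized eigenspaces split $Y$ into $\#Y$ nonzero summands, so by the Krull--Schmidt theorem they are the indecomposable summands of $Y$. Thus $M$ has a nilpotent endomorphism whose kernel has dimension vector at most $\bD$, and the columns of $\JFg(M)$ are at most $\bD$. Each nonzero column contributes at least $1$ to $q(\JFg(M))$ by (i), while $q(\JFg(M))\le1$ by Lemma~\ref{lem:count}(a). So there is just one nonzero column, namely $\vdim M$, and $q(\vdim M)=1$. Having one column means that the generic nilpotent endomorphism is zero. Hence $M$ is a brick, and it is exceptional because $q(\vdim M)=1$. Finally, $\omega(\vdim M)\le1$ by (ii).

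\emph{Step 3: every $\bl$ with columns in $\cD$ comes from an object of $\cC$.}
Step~2 applies to every point of $\rep_\bl(Q)$. Exceptional representations are determined by their dimension vectors, so only finitely many isomorphism classes occur in $\rep_\bl(Q)$. One of them, say $Y$, is then generic for $\bl$. By Lemma~\ref{lem:count}(b) and Step~2,
\[\#Y\le q(\bl)=\omega(\vdim Y)\le\#Y.\]
Equality on the left gives $\JFg(Y)=\bl$, and equality on the right gives $Y\in\cC$.
\end{proof}

\subsection{Hook roots}\label{sec:hooks}
Let $\cC$ be any subcategory as in Theorem~\ref{thm:main}(a). It is unique, since its objects are the representations that are generic for some element of $\RPP(\sP)$. The number of reverse plane partitions with $|\rho|\le L$ has order of growth $L^{|\sP|}$. The number of direct sums of total dimension at most $L$ formed from $b$ given indecomposables has order of growth $L^b$. So $\cC$ has exactly $r=|\sP|$ indecomposables.

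Now let $\sP$ be $d$-complete, and put $w_p=s_{k_1}\cdots s_{k_p}$. We claim that
\[\omega(w_p\bv)=\omega(\bv)-(\vdim\{x_1,\dots,x_p\},\bv).\]
If this holds for $p-1$, then $\omega(w_{p-1}\alpha_{k_p})=1$ by \eqref{eq:step}. Thus $\omega(w_p\bv)=\omega(w_{p-1}\bv)-(\alpha_{k_p},\bv)$, which proves the claim by induction. In particular, $\omega(w_r\bv)=-\Lambda(\bv)$.

The dimension vector $\beta$ of an indecomposable of $\cC$ is a positive root with $\omega(\beta)=1$. So $\Lambda(w_r^{-1}\beta)=-1$, and $w_r^{-1}\beta$ is a negative root by \eqref{eq:Lambda}. Take the least $p$ for which $w_p^{-1}\beta$ is negative. The only positive root that $s_k$ makes negative is $\alpha_k$, so $w_{p-1}^{-1}\beta=\alpha_{k_p}$, that is, $\beta=\beta_p$. The $r$ indecomposables of $\cC$ are exceptional and so have distinct dimension vectors. Hence each hook root occurs exactly once.

\subsection{The converse}\label{sec:converse}
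Suppose that $\sP$ is fully commutative and that (a) holds. If $X\in\cC$ corresponds to $\rho$, then $\#X=\sum_x\omega_x\rho(x)$ by Lemma~\ref{lem:count}(a) and \eqref{eq:ideal}. Therefore
\begin{equation}\label{eq:product}
F(u,\mathbf z):=\sum_{\rho\in\RPP(\sP)}\prod_{x\in\sP}\bigl(u^{\omega_x}z_{\pi(x)}\bigr)^{\rho(x)}=\prod_M\frac1{1-u\,\mathbf z^{\vdim M}},
\end{equation}
where $M$ runs over the $r=|\sP|$ indecomposables of $\cC$.

Call $\rho$ \emph{strict} if its values are positive and $\rho(x)>\rho(y)$ whenever $x<y$. Let $F^\circ$ be the sum in \eqref{eq:product} restricted to strict $\rho$. Stanley's reciprocity theorem \cite[Section~3.15]{Sta} says that $F^\circ(u,\mathbf z)=(-1)^rF(u^{-1},\mathbf z^{-1})$ as rational functions. (It is stated with one variable $t_x$ for each element. The denominators are products of factors $1-\prod_{x\in\sI}t_x$ with $\sI\neq\emptyset$, so we may specialize.) By \eqref{eq:product},
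\begin{equation}\label{eq:recip}
F^\circ=u^r\,\mathbf z^{\sum_M\vdim M}\,F.
\end{equation}

Let $h(x)$ be the largest number of elements in a chain with least element $x$. Then $h$ is the smallest strict reverse plane partition. Comparing the terms of lowest degree in $\mathbf z$ shows that the monomial in \eqref{eq:recip} is the weight of $h$. In particular,
\begin{equation}\label{eq:r}
\sum_{x\in\sP}\omega_xh(x)=r.
\end{equation}
It also follows from \eqref{eq:recip} that the injection $\rho\mapsto\rho+h$ reaches every strict reverse plane partition. Given a cover $x\lessdot y$, a linear extension in which $x$ and $y$ are consecutive yields a strict $\sigma$ with $\sigma(x)=\sigma(y)+1$. Since $\sigma-h$ is order-reversing, we obtain
\begin{equation}\label{eq:graded}
h(x)=h(y)+1\quad\text{whenever }x\lessdot y.
\end{equation}

Expanding the definition of $\omega_y$ and exchanging the order of summation turns \eqref{eq:r} into $\sum_x\eta(x)=r$, where
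\[\eta(x)=h(x)+2\sum_{\substack{y>x\\\pi(y)=\pi(x)}}h(y)-\sum_{y>x}a_{\pi(x)\pi(y)}h(y).\]
We will show that $\eta(x)\le1$ for every $x$.

First let $x$ be a top element. If $n(x)=0$, then $x$ is maximal and $\eta(x)=1$. Otherwise $x$ has a cover $y$, whose color is adjacent to $\pi(x)$, and $h(y)=h(x)-1$ by \eqref{eq:graded}. Since $h$ is positive, $\eta(x)\le1$, with equality only if $n(x)=1$.

Now suppose that $x^+$ exists. Then
\[\eta(x)-\eta(x^+)=h(x)+h(x^+)-\sum_{x<y<x^+}a_{\pi(x)\pi(y)}h(y).\]
Regard the last sum as a sum of $n(x)\ge2$ terms $h(y)$. Each lies between $h(x^+)+1$ and $h(x)-1$. Both bounds are attained, by \eqref{eq:graded} applied to the two ends of a saturated chain from $x$ to $x^+$. If the bounds differ, they are attained by two different terms; if they agree, all terms are equal. In either case two of the terms add up to $h(x)+h(x^+)$. So $\eta(x)\le\eta(x^+)$, with equality only if $n(x)=2$.

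Thus $\eta\le1$ on $\sP$. Since $\sum_x\eta(x)=|\sP|$, all of these inequalities are equalities, and $\sP$ is $d$-complete. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Piecewise-linear description}\label{sec:PL}
In type $A$, the generic Jordan form is given by Greene--Kleitman invariants \cite[Section~6]{GPT2}, \cite[Section~3]{Deq1}. We give a formula of the same kind for every quiver.

Let $M_1,\dots,M_r$ be pairwise non-isomorphic indecomposables and let $T=\bigoplus_bM_b$. Let $e_b\in\End(T)$ be the projection onto $M_b$, and let $\mathfrak r$ be the radical of $\End(T)$. For indeterminates $y_b$ and for $R\in\mathfrak r$, put $\Delta=\sum_by_be_b$ and
\[\Gamma(\mathbf y,R)=(\Delta^{-1}-R)^{-1}=\Delta+\Delta R\Delta+\Delta R\Delta R\Delta+\cdots,\]
a finite sum. For $i\in Q_0$ and $1\le\ell\le\dim T_i$, let $\Pi_{i,\ell}\subset\mathbb N^r$ be the finite set of $\mathbf p$ such that, for some $R$, the monomial $\mathbf y^{\mathbf p}$ occurs in an $\ell\times\ell$ minor of $\Gamma(\mathbf y,R)$ acting on $T_i$.

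\begin{theorem}\label{thm:PL}
Let $X=\bigoplus_bM_b^{m_b}$ and $\bl=\JFg(X)$. Then $\lambda^i$ has at most $\dim T_i$ parts, and
\[\lambda^i_1+\dots+\lambda^i_\ell=\max_{\mathbf p\in\Pi_{i,\ell}}\ \sum_bp_bm_b.\]
\end{theorem}

\begin{proof}
Consider the endomorphisms of $T[t]=T\otimes\fk[t]$ of the form
\[A=\sum_bc_bt^{m_b}e_b-R(t),\qquad c_b\in\fk^\times,\quad R(t)\in\mathfrak r[t].\]
Let $X'=\bigoplus_b\bigoplus_{j<m_b}t^jM_b\cong X$. The map $X'\oplus T[t]\to T[t]$ given by $(v,v')\mapsto v+Av'$ is bijective, because it is bijective on the graded pieces of the finite filtration induced by the subspaces $\mathfrak r^jT$, where $R(t)$ acts as zero. The same filtration shows that $\det A$ is a nonzero scalar times a power of $t$. So $\operatorname{coker}A\cong X$, and $t$ acts on it nilpotently, with at most $\dim T_i$ Jordan blocks at $i$.

By the Smith normal form, the sum of the sizes of the $\ell$ largest blocks at $i$ is the largest order of a pole at $t=0$ of an $\ell\times\ell$ minor of $A^{-1}$ at $i$. Now $A^{-1}=\Gamma(\mathbf y,R(t))$ with $y_b=c_b^{-1}t^{-m_b}$. This order is therefore at most the stated maximum, with equality for generic $c_b$ and generic constant $R$.

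Since $\JFg(X)$ dominates all other Jordan forms, it remains to show that a generic $N\in\NEnd(X)$ arises from some $A$. Modulo radical morphisms, $\Hom(M_b,X)$ has dimension $m_b$, and $N$ acts on it as a single Jordan block. Let $\iota_b:M_b\to X$ represent a cyclic vector, and define $\phi:T[t]\to X$ by $\phi(t^jv)=N^j\iota_b(v)$ for $v\in M_b$. Then $\phi|_{X'}$ is invertible modulo the radical, hence invertible. Each $N^{m_b}\iota_b$ is a radical morphism, so there is $R(t)\in\mathfrak r[t]$ whose restriction to $M_b$ is $(\phi|_{X'})^{-1}N^{m_b}\iota_b$ for all $b$. Taking all $c_b=1$, we get $\phi A=0$. Thus $\phi$ identifies $(\operatorname{coker}A,t)$ with $(X,N)$.
\end{proof}

\begin{remark}\label{rem:test}
Theorem~\ref{thm:PL} divides the orthant of multiplicities into finitely many rational cones, on each of which all the parts $\lambda^i_\ell$ are linear and in a fixed relative order. By \eqref{eq:hom}, $\#X-q(\JFg(X))$ is linear on each cone. By Lemma~\ref{lem:count}, canonical Jordan recoverability of the subcategory generated by $M_1,\dots,M_r$ can thus be tested on one object from each extremal ray. Similarly, Jordan recoverability reduces to a linear feasibility problem for each pair of cones. This gives finite tests for all subcategories in Dynkin type.
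\end{remark}

\section{Dynkin quivers}\label{sec:dynkin}

In Dynkin type, Proposition~\ref{prop:general} gives bijections for many subcategories other than $\cC_{Q,m}$.

\begin{corollary}\label{cor:faces}
Let $Q$ be Dynkin, and let $\omega$ be a real linear form that is at most $1$ on every positive root. The indecomposables $M$ with $\omega(\vdim M)=1$ generate a canonically Jordan recoverable subcategory. The set $\cD=\{\bd\in\mathbb N^{Q_0}:q(\bd)=\omega(\bd)\}$ is a finite distributive lattice, and $\JFg$ induces a bijection from the isomorphism classes in this subcategory to the reverse plane partitions of the poset of join-irreducibles of $\cD$.
\end{corollary}

\begin{proof}
If $Y$ has the dense orbit in $\rep(Q,\bd)$, then $q(\bd)=\dim\End(Y)\ge\#Y\ge\omega(\bd)$. Since $q$ is positive definite, $\cD$ is finite, and Proposition~\ref{prop:general} applies with any sufficiently large $\bD$. Checking one arrow at a time shows that the coordinatewise maximum and minimum satisfy $q(\bd\vee\bv)+q(\bd\wedge\bv)\le q(\bd)+q(\bv)$. So $\cD$, the set of minimizers of $q-\omega$, is a sublattice of $\mathbb N^{Q_0}$ containing $0$. It is the lattice of order ideals of its poset of join-irreducibles, and its weakly decreasing, eventually zero sequences are the reverse plane partitions of that poset.
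\end{proof}

\begin{remark}
Let $m$ be any vertex and $\theta$ the highest root. The form $\omega(\bd)=d_m/\theta_m$ selects the indecomposables of largest possible dimension at $m$. This extends $\cC_{Q,m}$ to non-minuscule vertices, including those of $E_8$.

In type $A$, consider a set of intervals containing no pair of the form $[i,j]$, $[j+1,k]$, and let $\chi$ be the indicator function of their left endpoints. The form with $\omega([i,j])=\chi(i)-\chi(j+1)$ satisfies the hypothesis of Corollary~\ref{cor:faces} and equals $1$ on all of them. This gives a short proof of the sufficiency of Dequ\^ene's criterion \cite{Deq1}: in type $A$, a subcategory is canonically Jordan recoverable if and only if no two of its indecomposables have dimension vectors adding up to a root.
\end{remark}

We now extend this criterion to the other types. Call a subcategory \emph{directed} if its indecomposables are bricks and can be totally ordered so that $\Ext^1(U,V)=0$ whenever $U\le V$. By the Auslander--Reiten formula, every subcategory of preprojective representations of an acyclic quiver is directed. In particular, in Dynkin type every subcategory is directed.

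\begin{theorem}\label{thm:ext}
Let $\cC$ be closed under extensions. Suppose that $Q$ is Dynkin or, more generally, that $\cC$ is directed. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cC$ is Jordan recoverable.
\item[(b)] $\cC$ is canonically Jordan recoverable.
\item[(c)] There are no indecomposables $U,V,E\in\cC$ with $\vdim U+\vdim V=\vdim E$.
\end{enumerate}
If $Q$ is Dynkin, then \textup{(c)} holds if and only if no two indecomposables of $\cC$ have dimension vectors adding up to a root.
\end{theorem}

By a \emph{move} we mean replacing two indecomposable summands of a representation by the middle term of a nonsplit extension between them. For preprojective representations, the following description of degenerations is due to Bongartz \cite{Bon}.

\begin{lemma}\label{lem:moves}
Let $\cC$ be directed and closed under extensions, and let $X\in\cC$ have dimension vector $\bd$. Every representation in some neighborhood of $X$ in $\rep(Q,\bd)$ is obtained from $X$ by finitely many moves. In particular, the objects of $\cC$ form an open subset of $\rep(Q,\bd)$.
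\end{lemma}

\begin{proof}
Write $X=\bigoplus_bX_b$ with $X_b$ indecomposable. Let $H$ be the torus that scales the summands, with characters $\epsilon_b$. Choose an $H$-stable complement $L\subseteq\rep(Q,\bd)$ to the tangent space of $O_X$ at $X$. Then $L\cong\bigoplus_{b,b'}\Ext^1(X_b,X_{b'})$, where the summand indexed by $(b,b')$ has weight $\epsilon_{b'}-\epsilon_b$. Since $\cC$ is directed, the weights of $L$ lie in an open half-space, and no two are proportional. The map $(g,\xi)\mapsto g(X+\xi)$ on $\GL(\bd)\times L$ is smooth at $(1,0)$, so its image contains a neighborhood of $X$. As $H$ contracts $L$ to $0$, every $Y$ in that neighborhood has $X\in\overline{O_Y}$.

Now take any $Y\not\cong X$ with $X\in\overline{O_Y}$. Its orbit meets the neighborhood, so $Y\cong X+\xi$ with $0\ne\xi\in L$. Choose an extremal ray of the cone spanned by the weights occurring in $\xi$, and let $\xi_0$ be the component of $\xi$ on that ray. Some one-parameter subgroup of $H$ fixes $\xi_0$ and contracts the other components, so $X+\xi_0\in\overline{O_Y}$. This representation is obtained from $X$ by one move. It therefore lies in $\cC$ and has an orbit of larger dimension than $O_X$. Repeating the argument with it in place of $X$, we reach $Y$.
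\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The indecomposables of $\cC$ are exceptional, so $\cC$ has finitely many isomorphism classes of each dimension vector. We already know that (b) implies (a).

Assume (c). Let $X\in\cC$ and $\bl=\JFg(X)$. The space $\rep_\bl(Q)$ contains a copy of $X$, so by Lemma~\ref{lem:moves} a dense open subset of it consists of representations obtained from $X$ by moves. These fall into finitely many isomorphism classes, and one of them, say $Y$, is generic for $\bl$. By (c), no move decreases the number of summands. Lemma~\ref{lem:count} now gives
\[\#X\le\#Y\le q(\bl)\le\#X,\]
so $X$ is generic for $\bl$. This proves (b).

Now suppose that (c) fails for $U,V,E$, and let $\bd=\vdim E$. The orbit $O_E\cong\GL(\bd)/\fk^\times$ is an affine open subset of $\rep(Q,\bd)$, so its complement has pure codimension one. Take a component of the complement containing $U\oplus V$. By Lemma~\ref{lem:moves}, the objects of $\cC$ form a nonempty open subset of this component, so some $Y\in\cC$ has a dense orbit in it. Then $\dim\End(Y)=q(\bd)+1=2$. As $Y$ is not a brick, it is decomposable, and $\End(Y)=\fk\times\fk$. Thus neither $Y$ nor $E$ has a nonzero nilpotent endomorphism. Hence $\JFg(Y)=\JFg(E)$, and (a) fails.

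Finally, suppose that $Q$ is Dynkin and that $\vdim U+\vdim V$ is a root, with $U,V\in\cC$. The corresponding indecomposable has a dense orbit, so it lies in $\cC$ by Lemma~\ref{lem:moves}.
\end{proof}

\section{Examples}\label{sec:examples}

We first illustrate Theorem~\ref{thm:main} outside Dynkin type. All the Jordan forms below can be read off from Theorem~\ref{thm:PL}.

\begin{example}
Start from the path with vertices $1,2,3$, and attach three new leaves to each of $1$ and $3$. Every orientation $Q$ of this tree is wild. Let $\sP$ be the diamond $2<1,3<2^+$, together with one element for each new leaf, placed below its neighbor. This heap is $d$-complete. Let $\gamma_i$ be the sum of $\alpha_i$ and the simple roots of the leaves attached to $i$. The hook roots are the simple roots of the six leaves, together with
\[\alpha_2,\qquad\alpha_2+\gamma_3,\qquad\gamma_1+\alpha_2,\qquad\gamma_1+\alpha_2+\gamma_3.\]
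Let these four have multiplicities $a,b,c,d$ in $X$. At a color $i\ne2$, the entry of the reverse plane partition is $\dim X_i$. The entries of color $2$ are $(a+d+\max(b,c),\min(b,c))$ if $Q$ contains $1\to2\leftarrow3$, and they are $(b+c+\max(a,d),\min(a,d))$ if $Q$ contains $1\to2\to3$.
\end{example}

The remaining examples concern the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:ext}. Let $Q$ be the $D_4$ quiver with arrows from $2$, $3$, and $4$ to $1$. We name indecomposables by their dimension vectors $d_1d_2d_3d_4$.

\begin{example}
Full commutativity cannot be omitted from Theorem~\ref{thm:main}. The representation $X=2111^a\oplus1111^b\oplus0100^{c_2}\oplus0010^{c_3}\oplus0001^{c_4}$ has
\[\JFg(X)=\bigl((a+b,a),(a+b+c_2),(a+b+c_3),(a+b+c_4)\bigr).\]
The columns are $a$ copies of $2111$, then $b$ copies of $1111$, and then sums of distinct simple roots of leaves. So $q(\JFg(X))=\#X$, and these $X$ form a canonically Jordan recoverable subcategory. Their Jordan forms are exactly the reverse plane partitions of the heap $2,3,4<1<1^+$. This heap has $n(1)=0$, so it is not a $d$-complete heap.
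\end{example}

\begin{example}
Without closure under extensions, the condition on sums of roots in Theorem~\ref{thm:ext} is not necessary. The roots $1000$ and $1111$ add up to a root. Nevertheless, $1000^a\oplus1111^b$ has generic Jordan form $\bl=((a+b),(b),(b),(b))$, and $q(\bl)=a+b$. So these two indecomposables generate a canonically Jordan recoverable subcategory.
\end{example}

\begin{example}
The condition is not sufficient either. The roots $1100$, $1010$, $1111$ are pairwise orthogonal, so no two add up to a root. The direct sum of the three indecomposables has generic Jordan form $\bl=((2,1),(2),(2),(1))$, with columns $2111$ and $1110$. Since $q(\bl)=2<3$, the subcategory they generate is not canonically Jordan recoverable. Any two of them, say $\beta$ and $\beta'$, do generate such a subcategory, by Corollary~\ref{cor:faces} with $\omega=\frac12(\beta+\beta',-)$. So no condition on pairs of indecomposables characterizes canonical Jordan recoverability in type $D_4$.

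Now reverse the arrow $3\to1$. The generic Jordan form of $1100^a\oplus1111^b\oplus1010^c$ becomes
\[\bl=\bigl((c+\max(a,b),\min(a,b)),\ (\max(a,b),\min(a,b)),\ (b+c),\ (b)\bigr),\]
and \eqref{eq:hom} gives $q(\bl)=a+b+c$. The same three roots now generate a canonically Jordan recoverable subcategory. In contrast with type $A$, the property depends on the orientation.
\end{example}

\end{document}
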